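# Counting large Brownian triangles and large dislocations: short proofs of Shi's theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Q. Shi found the $L^2$ asymptotics of the number of large triangles in the Brownian triangulation. He deduced them from a limit theorem for large dislocations in self-similar fragmentations. We give short, independent proofs of both results at full strength. The Brownian theorem is proved with no fragmentation theory and no renewal theory, by counting the times at which the excursion attains its minimum over a window. In the general theorem, the second-moment computation with two tagged fragments is replaced by one conditioning at a fixed time.

## 1. Introduction

### The two theorems

Let $e$ be a normalized Brownian excursion on $[0,1]$. For $s\le t$, write $s\sim t$ if $e(s)=e(t)=\min_{[s,t]}e$. The Brownian triangulation is the union of the chords $[\exp(2\pi is),\exp(2\pi it)]$ with $s\sim t$. Almost surely its faces are triangles inscribed in the unit circle (Aldous [1]).

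Let $N'(\varepsilon)$ be the number of triangles with all three sides longer than $\varepsilon$, and let $N''(\varepsilon)$ be the number with area greater than $\varepsilon$. Let $I_i(h)$ be the connected components of $\{t\in(0,1):e(t)>h\}$.

**Theorem A** (Shi [16, Theorem 1.1]). *As $\varepsilon\to0$, the following limits hold in $L^2$:*

1. $\varepsilon N'(\varepsilon)\to2$;
2. $\displaystyle\sqrt\varepsilon\,N''(\varepsilon)\to4\int_0^\infty\sum_i\sin(\pi|I_i(h)|)\,dh$.

For the second theorem, let $X^{(\alpha)}$ be a self-similar fragmentation of a unit mass, with index $\alpha\in\mathbb R$, no erosion and dislocation measure $\nu\ne0$. Thus $\nu$ is a measure on sequences $\mathbf s=(s_1\ge s_2\ge\dots\ge0)$ with $\sum s_i\le1$ and $s_1<1$, and $\int(1-s_1)\,d\nu<\infty$. A fragment of mass $x$ splits into masses $x\mathbf s$ at rate $x^\alpha\nu(d\mathbf s)$. Such a dislocation has *mark* $(x,\mathbf s)$. Sums over fragments always omit those of mass zero.

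Put
$$\Phi(p)=\int\Big(1-\sum_i s_i^{1+p}\Big)\nu(d\mathbf s),\qquad p\ge0,$$
so that $\Phi(p)>0$ for $p>0$. Let $\xi$ be the possibly killed subordinator with Laplace exponent $\Phi$, and let $m=\mathbb E\xi_1$.

The measure $\nu$ is *conservative* if $\Phi(0)=0$, and then $m=\int\sum s_i\log(1/s_i)\,d\nu\in(0,\infty]$. Otherwise $\xi$ is killed and $m=\infty$. The measure $\nu$ is *non-lattice* if the law of $\xi_1$ is not carried by any $d\mathbb Z$.

Fix $b>0$ and a bounded measurable function $\varphi\ge0$. Let $N(\varepsilon)$ count the dislocations whose mark satisfies $\varphi(\mathbf s)x^b>\varepsilon$, and put $g(u)=\nu(\varphi>u)$.

**Theorem B** (Shi [16, Theorem 2.6]). *As $\varepsilon\to0$, the following limits hold in $L^2$.*

1. *If $\nu$ is non-lattice and $g(u)=o(u^{-a})$ as $u\to0$ for some $0<a<1/b$, then, with $1/\infty=0$,*
$$\varepsilon^{1/b}N(\varepsilon)\to\frac1m\int_0^\infty g(u^b)\,du.$$
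2. *If $g(u)\sim cu^{-a}$ as $u\to0$ for some $a>1/b$ and $c>0$, then*
$$\varepsilon^aN(\varepsilon)\to c\int_0^\infty\sum_iX_i^{(\alpha)}(t)^{ab+\alpha}\,dt.$$

### Previous proofs

The asymptotics of the means in Theorem A follow from Aldous's formula for the intensity of triangles [1]. To my knowledge, Shi's is the only existing proof of either theorem as stated.

For Theorem B, Shi replaces the count by its compensator. In case 1, he finds its mean by renewal theory. He finds its second moment by following two tagged fragments before and after their separation, in the manner of Bertoin and Martínez [6]. In case 2, he uses Bertoin's moment bounds for the area of a fragmentation [5].

For Theorem A, he also needs Bertoin's theorem that the sets $\{e>h\}$ form a self-similar fragmentation, together with its explicit dislocation measure [4]. A further two-tag estimate is needed to discard macroscopic fragments.

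Two other works are close. Knobloch [11] proves almost sure and $L^1$ laws for fragmentations counted with a random characteristic, extending Nerman [13], under a Malthusian hypothesis and integrability conditions. Haas and Miermont [9] study related counts of large dislocations, including a critical regime. They follow Shi's approach and add finer concentration and renewal estimates.

### What is new

**Theorem A is proved directly** in Section 2, from three classical facts about Brownian motion. The starting point is that, with at most one exception, the triangles counted by $N'(2\sin\pi\delta)$ correspond to the times $t$ at which $e$ attains its minimum over $[t-\delta,t+\delta]$. For Brownian motion, the number of such times is a sum of indicators with finite-range dependence, and the constant comes from the arcsine density at its midpoint. Part 2 follows by counting minima over asymmetric windows. None of the fragmentation results above is used.

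This proof also gives $\|\varepsilon N'(\varepsilon)-2\|_2=O(\sqrt\varepsilon)$ and almost sure convergence in part 1.

**Theorem B is reduced to one short lemma** in Section 3. I keep Shi's passage to the compensator, his use of the renewal theorem for the mean, and his dominated convergence step in case 2. Lemma 2 replaces both the two-tag computation and the moment bounds of [5].

Minima of Brownian motion over windows were studied by Leuridan [12] and by Pitman and Tang [14]. Their intensity is known from those papers, and is rederived below. The two devices in Lemma 2 are classical: a Kac–Khas'minskii moment bound, and conditioning a branching process on its early history.

No result of [16] is used. Sections 2 and 3 are independent, and each has its own notation.

## 2. Proof of Theorem A

### 2.1. Classical facts

Extend $e$ to $\mathbb R$ with period 1. Let $U$ be uniform on $(0,1)$ and independent of $e$. Let $B$ be a two-sided standard Brownian motion.

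**(F1) Vervaat's transformation** [17, 7]. The process $(e(U+s)-e(U))_{0\le s\le1}$ is a Brownian bridge. By time reversal, so is $(e(U-s)-e(U))_{0\le s\le 1}$.

On $[0,\frac12]$, the bridge has density $\sqrt2\exp(-B_{1/2}^2)$ with respect to Wiener measure. Hence, for every measurable $F\ge0$ on $C[0,\frac12]$,
$$\mathbb E\,F\big(e(U\pm\cdot)-e(U)\big)\le\sqrt2\;\mathbb E\,F(B).\tag{1}$$
The same holds with $U$ replaced by $U$ plus a constant.

**(F2) Lévy's arcsine law.** The time of the minimum of $B$ on $[0,T]$ is almost surely unique, and has density $1/(\pi\sqrt{t(T-t)})$.

**(F3) Excursions above the running minimum** (Lévy, Itô; see [15, Chapter XII]). Let $w$ be a continuous path with $w(0)=0$. Call $s>0$ a *record* if $w>w(s)$ on $[0,s)$. Its *depth* is $-w(s)$, and its *duration* is $\inf\{x>0:w(s+x)\le w(s)\}$.

For $B$, the pairs (depth, duration) of the records with positive duration form a Poisson point process. The mean number with depth in $J\subset[0,\infty)$ and duration greater than $a$ is $|J|\sqrt{2/(\pi a)}$.

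We also use two basic properties of the excursion: $e(1-\cdot)$ has the law of $e$, and almost surely the local minima of $e$ in $(0,1)$ have distinct values.

### 2.2. Triangles and window minima

Every point of a $\sim$-class other than its two extreme points is a local minimum. So a class has at most three points. Two chords cannot cross, since their four endpoints would lie in one class. The faces are therefore exactly the triangles spanned by the three-point classes.

These classes are the sets $\{t-\ell,t,t+r\}$, where $t\in(0,1)$ is a local minimum, and $t-\ell$ and $t+r$ are the nearest times on either side at which $e$ returns to $e(t)$. The vertices cut the circle in proportions $\ell$, $r$ and $1-\ell-r$. So the triangle has sides $2\sin\pi\ell$, $2\sin\pi r$ and $2\sin\pi(\ell+r)$, and
$$\text{area}=2\sin(\pi\ell)\sin(\pi r)\sin(\pi(\ell+r)).\tag{2}$$

Call $t$ an *$(a,b)$-minimum* of a function if it is the unique minimizer of that function on $[t-a,t+b]$. Two such points are more than $\min(a,b)$ apart. Define the finite number
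$$M(a,b)=\#\{(a,b)\text{-minima of }e\text{ in }(0,1)\}=\#\{\text{triangles with }\ell>a,\ r>b\}.$$

### 2.3. Proof of part 1

Write $\varepsilon=2\sin\pi\delta$, with $0<\delta\le\frac18$.

**Reduction.** A triangle is counted by $N'(\varepsilon)$ exactly when $\ell>\delta$, $r>\delta$ and $\ell+r<1-\delta$.

If $M(\delta,\delta)>0$, let $t_0$ be the lowest $(\delta,\delta)$-minimum in $(0,1)$. Then $\delta<t_0<1-\delta$. For any other one, the interval $[t-\ell,t+r]\subset(0,1)$ avoids $t_0$, so $\ell+r<1-\delta$. Hence
$$M(\delta,\delta)-1\le N'(\varepsilon)\le M(\delta,\delta).\tag{3}$$

**Mean for Brownian motion.** By stationarity of increments, the mean number of $(\delta,\delta)$-minima of $B$ in an interval is a constant $\rho$ times its length. For $\eta<\delta$, the interval $[0,\eta]$ contains at most one, so it contains one with probability $\rho\eta$.

This event occurs if the minimizer of $B$ on $[-\delta,\delta+\eta]$ lies in $[0,\eta]$. It occurs only if the minimizer on $[\eta-\delta,\delta]$ lies in $[0,\eta]$. By (F2), both probabilities are asymptotic to $\eta/(\pi\delta)$ as $\eta\to0$. Thus $\rho=1/(\pi\delta)$.

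**Variance for Brownian motion.** Let $Y$ count the $(\delta,\delta)$-minima of $B$ in $[\frac18,\frac38)$. It is a function of the path on $[0,\frac12]$, and $\mathbb EY=1/(4\pi\delta)$.

Cut $[\frac18,\frac38)$ into at most $1/(2\delta)$ consecutive blocks of length $\delta$, the last possibly shorter. The count in a block is 0 or 1, and depends only on the increments of $B$ within distance $\delta$ of the block. So two counts are independent when their indices differ by at least 3. Therefore
$$\operatorname{Var}Y\le5\cdot\frac14\cdot\frac1{2\delta}\le\frac1\delta.$$

**Transfer to the excursion.** The four intervals $U+\frac j4+[\frac18,\frac38)$, $j=0,1,2,3$, tile one period of $e$. A period contains $M(\delta,\delta)+1$ of the $(\delta,\delta)$-minima, the extra one being at an integer. Apply (1) to $(Y-\mathbb EY)^2$ for each interval, and add the $L^2$ norms:
$$\Big\|M(\delta,\delta)+1-\frac1{\pi\delta}\Big\|_2\le4\Big(\frac{\sqrt2}\delta\Big)^{1/2}.$$
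Since $\varepsilon/(\pi\delta)=2+O(\delta^2)$, (3) gives
$$\|\varepsilon N'(\varepsilon)-2\|_2=O(\sqrt\varepsilon).\qquad\blacksquare$$

The squares of these norms are summable along $\varepsilon=n^{-2}$, and $N'$ is monotone. So the convergence is also almost sure.

### 2.4. Asymmetric windows

Define a random measure $\mu$ on $(0,1]$ by
$$\int f\,d\mu=\int_0^\infty\sum_if(|I_i(h)|)\,dh.$$
Note that $\mu((b,1])\le(\max e)/b<\infty$. In the rest of this section, $C$ denotes an absolute constant that may change from line to line.

**Lemma 1.** *Fix $0<b\le1$.*

*(i) Almost surely, $\sqrt a\,M(a,b)\to\sqrt{2/\pi}\;\mu((b,1])$ as $a\to0$.*

*(ii) For $0<a\le2b$, we have $\|M(a,b)\|_3\le C/\sqrt{ab}$.*

*Proof.* We express $M(a,b)$ as a count of records seen backwards from the points of a grid.

Let $n=\lceil4/b\rceil$ and $\theta=1/n$, so that $b/5\le\theta\le b/4$. The grid consists of the $n$ points $U+j\theta \bmod 1$. For $h>0$, every component $I_i(h)$ longer than $b$ contains a grid point. Assign the component to its leftmost grid point. Let $J_u$ be the set of heights at which a component is assigned to $u$. Then
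$$\sum_u|J_u|=\mu((b,1]).\tag{4}$$

A height $h>0$ belongs to $J_u$ exactly when
$$\min_{[u-\theta,u]}e\le h<e(u)$$
and the component containing $u$ is longer than $b$. This component shrinks as $h$ grows, so $J_u$ is an interval.

Put $w_u(s)=e(u-s)-e(u)$. The component assigned to $u$ at height $h$ has left endpoint $u-s$, where $s\in(0,\theta]$ is the record of $w_u$ with depth $e(u)-h$.

Now $t\in(0,1)$ is an $(a,b)$-minimum exactly when it is the left endpoint of a component longer than $b$, necessarily at height $e(t)$, and $e>e(t)$ on $[t-a,t)$. The last condition says that the corresponding record has duration greater than $a$. Therefore
$$M(a,b)=\sum_u\#\{\text{records of }w_u\text{ with depth in }e(u)-J_u\text{ and duration}>a\}.\tag{5}$$

All these records lie in $(0,\theta]$. For $a\le\theta$, the records in $(0,\theta]$ with duration greater than $a$, and their depths, are determined by the path on $[0,\frac12]$. So (1) applies to them.

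*(i)* Fix a bounded interval $J\subset[0,\infty)$. By (F3) and the strong law for Poisson processes, $B$ almost surely satisfies
$$\sqrt a\;\#\{\text{records with depth in }J\text{ and duration}>a\}\to\sqrt{2/\pi}\,|J|.$$
Using rational endpoints and monotonicity, this holds simultaneously for all such $J$. By (1), it holds almost surely for $w_u$, simultaneously for all intervals $J\subset[0,-\min_{[0,\theta]}w_u]$. Take $J=e(u)-J_u$ and use (4) and (5).

*(ii)* First let $a\le\theta$. List in order the records of $B$ with duration greater than $a$. By (F3), each has duration greater than $\theta$ with probability $p=\sqrt{a/\theta}$, independently of the others. After the first that does, there is no further record in $(0,\theta]$.

The number of listed records in $(0,\theta]$ is thus at most a geometric variable with parameter $p$, whose third moment is at most $6/p^3$. By (1), (5) and Minkowski's inequality,
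$$\|M(a,b)\|_3\le\frac{Cn}p=\frac C{\sqrt{a\theta}}\le\frac{C\sqrt5}{\sqrt{ab}}.$$
For $\theta<a\le2b$, use $M(a,b)\le M(a/10,b)$ and $a/10\le\theta$. $\blacksquare$

### 2.5. Proof of part 2

Let $Q_\varepsilon(y,z)$ count the triangles with area greater than $\varepsilon$, with $\ell\le r$, and with $y<r\le z$. We show that
$$\sqrt\varepsilon\,Q_\varepsilon(0,1)\to2\int\sin(\pi x)\,\mu(dx)\quad\text{in }L^2.\tag{6}$$

The proof is unchanged if $\ell\le r$ is replaced by $\ell<r$. Applied to $e(1-\cdot)$, which has the same $\mu$, it then gives the same limit for the triangles with $\ell>r$. Adding the two limits proves part 2.

**Limit at one scale.** Work on the event where Lemma 1(i) holds for all rational $b$. Take rationals $0<y<z\le1$. By (2),
$$\frac{\text{area}}{2\pi\ell}-\sin^2(\pi r)\to0\quad\text{as }\ell\to0,\text{ uniformly in }r.$$
For each $a>0$, only finitely many triangles have $r>y$ and $\ell>a$.

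Let $q>\max_{x\in[y,z]}\sin\pi x$. Then all but finitely many triangles with $r\in(y,z]$ satisfy $\ell<r$ and $\text{area}\le2\pi q^2\ell$. With $a=\varepsilon/(2\pi q^2)$, this gives
$$Q_\varepsilon(y,z)\le M(a,y)-M(a,z)+O(1),$$
where the random $O(1)$ term does not depend on $\varepsilon$. By Lemma 1(i),
$$\limsup_{\varepsilon\to0}\sqrt\varepsilon\,Q_\varepsilon(y,z)\le2q\,\mu((y,z]).$$
In the same way, the lower limit is at least $2q\,\mu((y,z])$ whenever $0<q<\min_{x\in[y,z]}\sin\pi x$.

Apply these two bounds to the cells of finer and finer rational partitions of $(y,z]$. Since the sine is uniformly continuous, we get
$$\sqrt\varepsilon\,Q_\varepsilon(y,z)\to2\int_{(y,z]}\sin(\pi x)\,\mu(dx)\quad\text{almost surely}.\tag{7}$$

**Summing the scales.** Let $b=2^{-k}$ with $k\ge1$. If $\ell\le r\le2b$, then (2) gives $\text{area}\le16\pi^3b^2\ell$. Put $a=\varepsilon/(16\pi^3b^2)$. Then $Q_\varepsilon(b,2b)\le M(a,b)$, and $Q_\varepsilon(b,2b)=0$ if $a>2b$. By Lemma 1(ii), for every $\varepsilon>0$,
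$$\|\sqrt\varepsilon\,Q_\varepsilon(b,2b)\|_3\le C\sqrt b=C\,2^{-k/2}.$$

Each term of the series
$$\sqrt\varepsilon\,Q_\varepsilon(0,1)=\sum_{k\ge1}\sqrt\varepsilon\,Q_\varepsilon(2^{-k},2^{1-k})$$
is thus bounded in $L^3$ and, by (7), converges almost surely. So each term converges in $L^2$. The bounds are summable and uniform in $\varepsilon$, so the series converges in $L^2$ to the sum of the limits. This is (6). $\blacksquare$

## 3. Proof of Theorem B

### 3.1. Classical facts

We use the basic construction of fragmentations and the key renewal theorem.

**(S1) Time change** [4, Theorem 2]. Realize $X^{(\alpha)}$ as a fragmentation of the interval $(0,1)$, and let $I_v(\tau)$ be the fragment containing $v$ at time $\tau$. Running each $I_v$ with the clock $dt=|I_v(\tau)|^\alpha d\tau$ gives a fragmentation $X$ with index 0, no erosion and the same $\nu$.

This changes the times of the dislocations but not their marks, so $N(\varepsilon)$ is unchanged. The sum of the $p$-th powers of the fragments is $\int|I_v|^{p-1}dv$, taken over the points $v$ that lie in a fragment. Changing the time variable for each $v$ gives
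$$\int_0^\infty\sum_iX_i(t)^p\,dt=\int_0^\infty\sum_iX_i^{(\alpha)}(\tau)^{p+\alpha}\,d\tau.\tag{8}$$

**(S2) Poisson construction and branching** [2, 3]. The process $X$ is driven by a Poisson point process with intensity $dt\otimes\text{counting measure}\otimes\nu$. At an atom $(t,i,\mathbf s)$, the mass $X_i(t-)$ is replaced by the masses $X_i(t-)\mathbf s$. Given the past $\mathcal F_t$, the fragments present at time $t$ evolve as independent copies of $X$, multiplied by their masses.

**(S3) First moments** [3, Theorem 3]. For measurable $f\ge0$,
$$\mathbb E\sum_iX_i(t)f(X_i(t))=\mathbb E\big[f(\exp(-\xi_t));\ \xi_t<\infty\big].$$
In particular, $\mathbb E\sum_iX_i(t)^{1+p}=\exp(-t\Phi(p))$ for $p\ge0$. We always have $\sum_iX_i(t)\le1$, with equality almost surely if $\nu$ is conservative.

**(S4) Key renewal theorem** [8, Section XI.1]. Let $V(dy)=\int_0^\infty\mathbb P(\xi_t\in dy)\,dt$ on $[0,\infty)$. Let $k\ge0$ be directly Riemann integrable on $\mathbb R$ and vanish near $-\infty$. If $\nu$ is non-lattice, then $k*V$ is bounded, and $(k*V)(y)\to m^{-1}\int k$ as $y\to\infty$.

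This is the usual renewal theorem in the following way. If $\xi$ is not killed, then $\delta_0+V$ is the renewal measure with step $\xi_T$, where $T$ is an independent standard exponential variable. This step is non-lattice and has mean $m$. If $\xi$ is killed, then $V$ is finite, and the limit is 0 by dominated convergence.

### 3.2. The lemma

For measurable $f:(0,1]\to[0,\infty)$, put
$$Z_t(f)=\int_0^t\sum_iX_i(\sigma)f(X_i(\sigma))\,d\sigma,\qquad Z(f)=Z_\infty(f).$$
For $x\in(0,1]$, put
$$Gf(x)=\mathbb E\,Z(f(x\,\cdot))=\int f(x\exp(-y))\,V(dy),$$
where the second equality is (S3). The branching property gives
$$Z(f)=Z_t(f)+\sum_iX_i(t)\,Z^{(i)}.\tag{9}$$
Given $\mathcal F_t$, the variables $Z^{(i)}$ are independent, and $Z^{(i)}$ has the law of $Z(f(x\,\cdot))$ with $x=X_i(t)$.

**Lemma 2.** *Let $K$ and $L$ be finite constants.*

*(i) If $Gf\le K$, then $\mathbb E\,Z(f(x\,\cdot))^2\le2K^2$ for all $x\in(0,1]$.*

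*(ii) Suppose that $f_\varepsilon\le K$ and $Gf_\varepsilon\le K$, and that $f_\varepsilon\to0$ and $Gf_\varepsilon\to L$ pointwise as $\varepsilon\to0$. If $\nu$ is conservative or $L=0$, then $Z(f_\varepsilon)\to L$ in $L^2$.*

*Proof.* (i) The function $f(x\,\cdot)$ satisfies the same hypothesis as $f$, so we may take $x=1$. Write $Z=Z(f)$ and $Z_t=Z_t(f)$. By (9),
$$\mathbb E[Z-Z_t\mid\mathcal F_t]=\sum_iX_i(t)\,Gf(X_i(t))\le K.$$
The density $dZ_t/dt$ is $\mathcal F_t$-measurable, so Fubini's theorem gives
$$\mathbb EZ^2=2\,\mathbb E\int_0^\infty(Z-Z_t)\,dZ_t\le2K\,\mathbb EZ\le2K^2.$$

(ii) Fix $t$. By (9),
$$\mathbb E[Z(f_\varepsilon)\mid\mathcal F_t]=Z_t(f_\varepsilon)+\sum_iX_i(t)\,Gf_\varepsilon(X_i(t)).$$
This is at most $K(t+1)$. By dominated convergence, it tends to $L\sum_iX_i(t)=L$ almost surely, and hence in $L^2$.

By (9), conditional independence and part (i),
$$\operatorname{Var}(Z(f_\varepsilon)\mid\mathcal F_t)\le2K^2\sum_iX_i(t)^2.$$
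Therefore
$$\limsup_{\varepsilon\to0}\mathbb E(Z(f_\varepsilon)-L)^2\le2K^2\exp(-t\Phi(1)).$$
Let $t\to\infty$. $\blacksquare$

### 3.3. Conclusion

Replacing $(\varphi,\varepsilon)$ by $(\varphi^{1/b},\varepsilon^{1/b})$ replaces $g(u)$ by $g(u^b)$ and $a$ by $ab$. So we may assume $b=1$. The function $g$ is nonincreasing and vanishes for large $u$. Hence, in both cases, there is a constant $C$ such that $g(u)\le Cu^{-a}$ for all $u>0$.

By (S2), $N(\varepsilon)$ is the Poisson integral of the predictable indicator $\mathbf 1\{\varphi(\mathbf s)X_i(t-)>\varepsilon\}$. Its compensator is
$$A_\varepsilon=\int_0^\infty\sum_ig(\varepsilon/X_i(t))\,dt.$$
The isometry for compensated Poisson integrals [10, Section II.3] gives
$$\mathbb E(N(\varepsilon)-A_\varepsilon)^2=\mathbb EA_\varepsilon$$
whenever the right side is finite.

So if $\gamma>0$ and $\varepsilon^\gamma A_\varepsilon$ converges in $L^2$, then $\|\varepsilon^\gamma(N(\varepsilon)-A_\varepsilon)\|_2^2=O(\varepsilon^\gamma)$. It is therefore enough to prove both limits with $A_\varepsilon$ in place of $N(\varepsilon)$.

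**Case 1 ($a<1$).** Put $k(y)=\exp(-y)\,g(\exp(-y))$ and $f_\varepsilon(x)=k(\log(x/\varepsilon))$. Then
$$\varepsilon A_\varepsilon=Z(f_\varepsilon),\qquad Gf_\varepsilon(x)=(k*V)(\log(x/\varepsilon)).$$
The function $k$ is continuous almost everywhere, vanishes near $-\infty$, and satisfies $k(y)\le C\exp(-(1-a)y)$. It is therefore bounded and directly Riemann integrable, and it tends to 0 at $+\infty$.

By (S4), Lemma 2(ii) applies with
$$L=\frac1m\int k=\frac1m\int_0^\infty g(u)\,du,$$
which is 0 if $\nu$ is not conservative. This proves part 1.

**Case 2 ($a>1$).** For each $x\in(0,1]$, the quantity $\varepsilon^ag(\varepsilon/x)$ is at most $Cx^a$ and tends to $cx^a$.

For $f(x)=x^{a-1}$, (S3) gives $Gf\le1/\Phi(a-1)$. By Lemma 2(i), the variable $Z(f)=\int_0^\infty\sum_iX_i(t)^a\,dt$ is in $L^2$. Dominated convergence now gives $\varepsilon^aA_\varepsilon\to cZ(f)$, almost surely and in $L^2$. By (8), this is the limit in part 2. $\blacksquare$

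**Remark (the critical case).** The same lemma covers the case $g(u)\sim cu^{-1/b}$, which is left open in [16, Remark 2.7]. (See [9] for the critical regime of a related count.)

Take $b=1$. Now $k$ is bounded, vanishes near $-\infty$, and tends to $c$ at $+\infty$. The elementary renewal theorem, $V([0,y])/y\to1/m$, gives
$$(k*V)(y)/y\to c/m\quad(y\to\infty),\qquad (k*V)(y)\le C(1+\max(y,0)).$$
So Lemma 2(ii) applies to $f_\varepsilon/\log(1/\varepsilon)$ for $\varepsilon<\frac12$, with $L=c/m$. The isometry again transfers the limit to $N(\varepsilon)$. For general $b$, and with no lattice assumption, the result is
$$\frac{\varepsilon^{1/b}N(\varepsilon)}{\log(1/\varepsilon)}\to\frac c{bm}\quad\text{in }L^2.$$
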